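\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CEP}{\textup{\textsf{C$_=$P}}}
\newcommand{\SP}{\textup{\textsf{\#P}}}
\newcommand{\poly}{\textup{\textsf{P}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\coNP}{\textup{\textsf{coNP}}}
\newcommand{\PH}{\textup{\textsf{PH}}}
\newcommand{\ESY}{\textup{\textsc{EqualitySY}}}
\newcommand{\iB}{\mathrm{B}}
\newcommand{\aP}{\mathrm{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PM}{pm}

\title[Exact complexity of equality in the Stanley--Yan inequality]
{The exact complexity of equality in the\\ Stanley--Yan matroid inequality}
\author{Claude}
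\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved that for binary matroids, the equality cases of the
Stanley--Yan inequality with $k\ge1$ constraints lie outside the polynomial
hierarchy, unless the hierarchy collapses. We determine the complexity exactly:
deciding equality is $\CEP$-complete under many-one reductions. This holds over
every field, already for matroids given by the incidence matrix of a graph with
one extra row. It also holds for bicircular matroids, which proves a conjecture
of Chan and Pak.

For $k=0$, we show that the problem is $\coNP$-complete for matroids represented
over a finite field that is part of the input, and that it is in $\poly$ for
gammoids. Unless $\poly=\NP$, the latter refutes the bicircular half of a second
conjecture of Chan and Pak.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
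In 1981, Stanley proved a log-concave inequality for the numbers of bases of a
regular matroid and asked when it is an equality \cite{Sta81}. Yan extended the
inequality to all matroids \cite{Yan23}. Chan and Pak \cite{CP-SY} then found that
Stanley's question has two answers. Without additional constraints on the bases,
the equality cases have a combinatorial description. With even one constraint,
a description in the polynomial hierarchy $\PH$ would make $\PH$ collapse.

The second answer does not say how hard the problem is. Its proof makes
nondeterministic guesses, and does not even give $\coNP$-hardness. In this paper
we show that the problem is as hard as comparing two arbitrary counting
functions in~$\SP$.

\subsection{Stanley's problem}
Let $M$ be a matroid of rank $r$ on a ground set $X$. Fix disjoint subsets
$R,S_1,\dots,S_k\subseteq X$ and integers $c_1,\dots,c_k\ge0$. Write $\iB(a)$ for
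the number of bases $A$ with $|A\cap R|=a$ and $|A\cap S_i|=c_i$ for all $i$, and
put
\[
\aP(a)\,:=\,\iB(a)\,\tbinom{r}{a,\,b,\,c_1,\dots,c_k}^{-1},
\qquad\text{where}\quad b:=r-a-c_1-\dots-c_k\,.
\]
For $a,b\ge1$, the \emph{Stanley--Yan inequality} states that
\begin{equation}\label{eq:SY}\tag{SY}
\aP(a)^2\,\ge\,\aP(a+1)\,\aP(a-1).
\end{equation}
For fixed $k$, let $\ESY_k$ be the problem of deciding whether \eqref{eq:SY} is an
equality, given $M$, $R$, $a$ and all $S_i,c_i$. The negative result of Chan and
Pak \cite[Thm~1.2]{CP-SY} says that if $\ESY_k\in\PH$ for binary matroids and some
$k\ge1$, then $\PH$ collapses. It holds already for $a=1$ and $c_1=r-2$.

\subsection{Negative results}
Let $\ff$ be a field. A \emph{lifted graphic matroid over $\ff$} is given by the
signed incidence matrix of a graph together with one more row of integers, the
whole matrix being read over~$\ff$. Over $\ff_2$ these are the binary matroids
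known as \emph{even cycle matroids}. A \emph{bicircular matroid} is given by a
graph, see $\S$\ref{ss:def-mat}.

\begin{thm}[main theorem]\label{t:main}
For every $k\ge1$, the problem $\ESY_k$ is $\CEP$-complete under polynomial time
many-one reductions, for each of the following classes:

$(1)$ lifted graphic matroids over any fixed field $\ff$,

$(2)$ bicircular matroids.

\noindent
In particular, it is $\CEP$-complete for binary matroids. The result remains true
when $a,b\ge1$ are arbitrary fixed integers and $c_1=r-a-b$.
\end{thm}

Toda's theorem \cite{Toda} gives $\PH\subseteq\poly^{\SP}\subseteq\NP^{\CEP}$.
Thus part~(1) with $\ff=\ff_2$ and $a=b=1$ implies the theorem of Chan and Pak.
In the same way, part~(2) proves their conjecture that the theorem holds for
bicircular matroids \cite[Conj.~14.1]{CP-SY}.

Theorem~\ref{t:main} is sharp in three respects. The problem lies in $\CEP$
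whenever ranks can be computed in polynomial time. The extra row is needed, since
$\ESY_k\in\poly$ for regular matroids \cite[Prop.~14.6]{CP-SY}. The assumption
$k\ge1$ is needed, since $\ESY_0\in\coNP$ \cite[Cor.~1.5]{CP-SY}.

The proof also settles the coincidence problem for the number of bases. Its
bicircular case was left open in \cite{CP-coinc}.

\begin{thm}[coincidences]\label{t:coinc}
For each class in Theorem~\ref{t:main}, it is $\CEP$-complete to decide whether
two given matroids in the class have the same number of bases.
\end{thm}

For $k=0$, we show that the $\coNP$ upper bound is attained.

\begin{thm}[$k=0$, finite fields]\label{t:coNP}
The problem $\ESY_0$ is $\coNP$-complete for matroids represented over a finite
field $\ff_q$ that is part of the input. This holds for $a=1$, and one can require
$q$ to be a prime, or to be a power of two.
\end{thm}

\subsection{Positive results}
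For $\mu>0$, call $M$, or a minor of $M$, \emph{$\mu$-proportional} if each of its
parallel classes $C$ satisfies $|C\cap R|=\mu\,|C\smallsetminus R|$.

\begin{thm}[$k=0$, gammoids]\label{t:gam}
Let $k=0$, let $M$ be a gammoid of rank $r$, and let $1\le a\le r-1$ be such that
$\aP(a)>0$. Then \eqref{eq:SY} is an equality if and only if $M$ is
$\mu$-proportional for some $\mu>0$. Consequently, $\ESY_0\in\poly$ for gammoids,
and in particular for transversal and bicircular matroids.
\end{thm}

Chan and Pak conjectured that $\ESY_0$ is $\coNP$-complete both for binary and for
bicircular matroids \cite[Conj.~14.5]{CP-SY}. By Theorem~\ref{t:gam}, the bicircular
half is false unless $\poly=\NP$. For bicircular matroids the problem is now
classified for all $k$: it is in $\poly$ for $k=0$, and $\CEP$-complete otherwise.
We do not settle the binary half, see Section~\ref{s:finrem}.

\subsection{Paper structure}
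Sections~\ref{s:hist} and~\ref{s:def} contain background and definitions. In
Section~\ref{s:red}, we derive Theorems~\ref{t:main} and~\ref{t:coinc} from
Lemma~\ref{l:key}. That lemma is proved for lifted graphic matroids in
Section~\ref{s:lift}, and for bicircular matroids in Section~\ref{s:bic}.
Theorems~\ref{t:coNP} and~\ref{t:gam} are proved in Sections~\ref{s:coNP}
and~\ref{s:gam}, which can be read separately.

\section{Background}\label{s:hist}

\subsection{Equality conditions}
Stanley \cite{Sta81} and Yan \cite{Yan23} showed that proportionality governs the
equality cases for regular matroids, when $k=0$ and both $R$ and $X-R$ are
spanning. Yan conjectured the same for all loopless matroids
\cite[Conj.~3.40]{Yan23}. A binary counterexample is given in
\cite[$\S$12.3]{CP-SY}, while Theorem~\ref{t:gam} confirms the conjecture for
gammoids. We will use the following general criterion.

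\begin{thm}[{Chan--Pak \cite[Prop.~1.4 and Thm~1.3]{CP-SY}}]\label{t:CP}
Let $k=0$. We have $\aP(a)>0$ if and only if $\rk(R)\ge a$ and $\rk(X-R)\ge r-a$.
If $\aP(a)>0$ and $1\le a\le r-1$, then \eqref{eq:SY} is an equality if and only
if there is $\mu>0$ such that
\begin{equation}\label{eq:star}
M/A\ \text{ is $\mu$-proportional for all independent $A$ with }\
|A|=r-2,\ \ |A\cap R|=a-1.
\end{equation}
\end{thm}

\subsection{Counting complexity}
Counting bases is $\SP$-complete for binary matroids, by a result announced by
Vertigan and proved by Knapp and Noble \cite{KN23}. The same holds for bicircular
matroids, by Gim\'enez and Noy \cite{GN06}. These results concern Turing
reductions. There is no parsimonious reduction from \textsc{\#SAT}, because every
matroid has a basis. For functions of this kind, Chan and Pak developed a
guess-and-verify method which excludes coincidence problems from $\PH$
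\cite{CP-coinc}. They applied it to equality cases in \cite{CP-AF,CP-SY}.

The closest completeness result concerns the number $\PM(F)$ of perfect matchings
in a graph~$F$. Both reductions for Theorem~\ref{t:main} start from it.

\begin{thm}[{Curticapean \cite[Thm~3]{Cur16}}]\label{t:Cur}
Deciding whether $\PM(F_1)=\PM(F_2)$ for two given unweighted graphs $F_1,F_2$ is
$\CEP$-complete under polynomial time many-one reductions.
\end{thm}

\subsection{The method}
Polynomial interpolation, with thickening and stretching of edges as in
\cite{JVW90}, writes a hard quantity as a linear combination of many basis counts.
The coefficients are exponentially large and have both signs. Our task is to
evaluate the whole combination inside a single matroid.

The obstacle is that gluing constructions add \emph{ratios} of counts. For lifted
graphic matroids, we arrange for the denominators to be numbers of spanning trees,
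which can be computed. For bicircular matroids we cannot compute the denominators,
so we make them all equal. The idea of isolating a signed sum as the difference
between two nearly identical graphs is due to Curticapean \cite{Cur16,Cur24}; our
gadgets are different.

\section{Notations and definitions}\label{s:def}

\subsection{Matroids}\label{ss:def-mat}
We follow \cite{Ox}, and write $[n]=\{1,\dots,n\}$. The number of bases of $M$ is
denoted by $\iB(M)$, and deletion and contraction by $M-x$ and $M/x$. Parallel
classes consist of non-loops.

Graphs may have loops and multiple edges unless they are called simple. A set of
edges is independent in the \emph{bicircular matroid} of a graph if each of its
components has at most one cycle. Loops and pairs of parallel edges count as
cycles here. Bicircular matroids are transversal \cite{Mat77}, and \emph{gammoids}
are the minors of transversal matroids. For all these matroids, given in the usual
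way by graphs or digraphs, ranks are computable in polynomial time.

\subsection{Complexity}
A language is in $\CEP$ if it has the form $\{w: f(w)=g(w)\}$ for some
$f,g\in\SP$. Note that $\coNP\subseteq\CEP$. From now on, all reductions are
deterministic polynomial time many-one reductions.

\section{Reduction from coincidences}\label{s:red}

\subsection{Setup}
In Theorem~\ref{t:Cur}, we may assume that $F_1$ and $F_2$ are simple graphs with
the same number $2m\ge2$ of vertices. Indeed, one can delete loops, subdivide every
edge twice, replace a graph of odd order by two isolated vertices, and add disjoint
edges. None of this changes the number of perfect matchings.

\begin{lemma}[main lemma]\label{l:key}
Fix one of the classes in Theorem~\ref{t:main}. Given simple graphs $F_1,F_2$ on
$2m$ vertices each, one can construct in polynomial time a matroid $M$ in the class
and distinct elements $x,y$, neither a coloop, such that
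\[
\iB(M-x)=\iB(M-y)\quad\Longleftrightarrow\quad\PM(F_1)=\PM(F_2).
\]
\end{lemma}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:coinc}}
The number of bases is in $\SP$, so Theorem~\ref{t:coinc} follows from
Lemma~\ref{l:key} and Theorem~\ref{t:Cur}. Equality in \eqref{eq:SY} can be written
as
\[
ab\,\iB(a)^2\,=\,(a+1)(b+1)\,\iB(a+1)\,\iB(a-1).
\]
Both sides are $\SP$ functions, and therefore $\ESY_k\in\CEP$.

For hardness, we extend \cite[Lem.~4.2]{CP-SY}, which is the case $a=b=1$. Take
$M,x,y$ from Lemma~\ref{l:key}, and let $X$ be the ground set of $M$. Let $\alpha$
count the bases which contain $x$ but not $y$, and let $\beta$ count those which
contain $y$ but not $x$. Then $\alpha-\beta=\iB(M-y)-\iB(M-x)$.

Put $d:=a+b$. Let $M'$ be the direct sum of $M$ and $d-1$ parallel pairs
$\{u_i,v_i\}$. It lies in the same class as $M$. Indeed, in case~(1) each pair is a
double edge to a new vertex, with zeros in the extra row, and in case~(2) it is two
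loops at a new vertex. The rank of $M'$ is $r=\rk(M)+d-1$. Set
\[
R:=\{x,u_1,\dots,u_{d-1}\},\qquad S_1:=X-\{x,y\},\qquad c_1:=\rk(M)-1=r-d,
\]
and $S_i:=\varnothing$, $c_i:=0$ for $2\le i\le k$. A basis of $M'$ has $c_1$
elements in $S_1$ if and only if it contains exactly one of $x,y$. Hence, for
$0\le i\le d$,
\[
\iB(i)=\alpha\tbinom{d-1}{i-1}+\beta\tbinom{d-1}{i}
\qquad\text{and}\qquad
\aP(i)=\frac{i\alpha+(d-i)\beta}{d\binom rd}\,.
\]
Thus the numbers $\aP(i)$ form an arithmetic progression, and
$\aP(a)^2-\aP(a+1)\aP(a-1)$ is the square of its common difference. This vanishes
if and only if $\alpha=\beta$, that is, if and only if $\PM(F_1)=\PM(F_2)$. \qed

\section{Counting spanning trees in gain graphs}\label{s:lift}

In this section we prove Lemma~\ref{l:key} for lifted graphic matroids over $\ff$.
For background on these matroids, see Zaslavsky \cite{Zas91}.

\subsection{Gain graphs}
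By a \emph{gain graph} we mean a connected loopless graph $G=(V,E)$ with two
distinct \emph{terminals} $s,t$, in which every edge $e$ has an orientation and an
integer \emph{gain} $\phi(e)$. The gain of a path or a cycle is the sum of the gains
of its edges, with a minus sign for edges traversed backwards.

For $g\in\{0,1\}$, let $\tau_g(G)$ be the number of spanning trees in which the path
from $s$ to $t$ has gain equal to $g$ in $\ff$. Let $\sigma(G)$ be the number of
\emph{separating forests}: spanning forests with two components, one containing $s$
and the other containing $t$. These become spanning trees when $s$ and $t$ are
identified. So $\sigma(G)$ is positive, and computable in polynomial time by the
matrix-tree theorem. Define
\[
\delta(G)\,:=\,\frac{\tau_0(G)-\tau_1(G)}{\sigma(G)}\,.
\]

Add to $G$ two edges $x,y$ from $s$ to $t$, with gains $0$ and $1$ respectively.
Let $M_G$ be the lifted graphic matroid in which an edge $e$ from $u$ to $v$ is the
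column $\eb_v-\eb_u+\phi(e)\,\eb_0$\,, where $0\notin V$ indexes the extra row.

\begin{lemma}\label{l:lift}
Suppose $G$ has a cycle of gain $\pm1$. Then $x,y$ are not coloops of $M_G$, and
\[
\iB(M_G-x)-\iB(M_G-y)\,=\,\tau_0(G)-\tau_1(G).
\]
\end{lemma}

\begin{proof}
The columns of $G$ already span $\eb_0$ and all $\eb_v-\eb_u$. So $x,y$ are not
coloops, and the rank is $|V|$. The bases are the connected spanning subgraphs with
a unique cycle, whose gain is nonzero in $\ff$.

We must compare the bases $A+y$ and $A+x$ with $A\subseteq E$. Those whose cycle
lies in $A$ contribute equally to both counts. In all others, $A$ is a spanning tree
of $G$. Then $A+y$ is a basis unless the path from $s$ to $t$ in $A$ has gain $1$,
and $A+x$ is a basis unless this path has gain $0$.
\end{proof}

\subsection{Linear combinations}
\begin{lemma}\label{l:lin}
Given gain graphs $G_1,\dots,G_n$ and nonzero rational numbers
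$\gamma_1,\dots,\gamma_n$ written in binary, one can construct in polynomial time a
gain graph $G$ such that $\delta(G)$ is a positive multiple of
$\sum_j\gamma_j\,\delta(G_j)$. If some $G_j$ has a cycle of gain $\pm1$, then so
does $G$.
\end{lemma}

\begin{proof}
We use three operations. Each preserves the gains of existing cycles up to sign.

\emph{Addition.} Glue two gain graphs along their terminals. A separating forest of
the result is a pair of separating forests. A spanning tree consists of a spanning
tree of one graph, which contains the path from $s$ to $t$, and a separating forest
of the other. Hence the values of $\delta$ add.

\emph{Negation.} Negate all gains. Then add $1$ on the edges leaving $s$, and
subtract $1$ on the edges entering $s$. A path from $s$ to $t$ of gain $g$ now has
gain $1-g$, so $\delta$ changes sign.

\emph{Division by $p$.} Replace every edge by a path with $p$ edges and the same
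gain. A spanning tree or separating forest $A$ gives rise to $p^{|E|-|A|}$ such
objects in the new graph, and all of them arise in this way. Separating forests have
one edge fewer than spanning trees, so $\delta$ is divided by $p$.

Clearing denominators, assume that the $\gamma_j$ are integers with
$|\gamma_j|<2^N$. Let $p_1,\dots,p_N$ be the first $N$ primes, let $Q\ge2^N$ be their
product, and put $p_0:=1$. For $i\in[N]$, choose $0\le b_{ij}<p_i$ such that
$b_{ij}\,Q/p_i\equiv\gamma_j \pmod{p_i}$. By the Chinese remainder theorem,
\[
\frac{\gamma_j}{Q}\,=\,\sum_{i=0}^N\frac{b_{ij}}{p_i}
\]
for an integer $b_{0j}$\,, and clearly $|b_{0j}|\le N+1$. For all $i$ and $j$, take
$|b_{ij}|$ copies of $G_j$ divided by $p_i$\,, negated if $b_{ij}<0$, and add all
these graphs. The result has $\delta(G)=Q^{-1}\sum_j\gamma_j\,\delta(G_j)$. Its size
is polynomial, since $p_N=O(N\log N)$.
\end{proof}

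\subsection{Proof of Lemma~\ref{l:key} for lifted graphic matroids}
Let $F$ be a simple graph on $2m$ vertices. Attach a new path $v\,v'\,v''$ to every
vertex $v$. Join the vertices $v''$ to each other, and to two new vertices $s$
and~$t$. The resulting graph $H$ is connected and has $n:=6m+2$ vertices.

A Hamiltonian path from $s$ to $t$ uses both edges at every $v'$, so its edges in $F$
form a perfect matching. Conversely, a perfect matching gives $m$ disjoint paths
$u''u'u\,v\,v'v''$, which can be ordered and oriented arbitrarily. Thus $H$ has
exactly $2^m\,m!\,\PM(F)$ Hamiltonian paths from $s$ to $t$.

For $j\in[n]$, let $G_j(F)$ be the gain graph obtained by replacing each edge of $H$
with $j+2$ equally oriented parallel edges, of gains $1,-1,0,\dots,0$. It has a cycle
of gain $1$. Let $p\ge0$ be the characteristic of $\ff$, and consider the group ring
$\zz[\xi,\xi^{-1}]/(\xi^p-1)$. Let $\lambda$ be the linear functional on this ring
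given by the coefficient of $1$ minus the coefficient of $\xi$. Define
\[
h_F(z)\,:=\,\sum_T\lambda\big((z+\xi+\xi^{-1})^{\ell(T)}\big)\,(z+2)^{n-1-\ell(T)},
\]
where $T$ runs over the spanning trees of $H$, and $\ell(T)$ is the length of the
path from $s$ to $t$ in $T$. This is an integer polynomial of degree less than $n$.
Choosing one of the parallel copies of each edge of $T$, we get
\[
h_F(j)\,=\,\tau_0(G_j(F))-\tau_1(G_j(F))\,=\,\sigma(G_j(F))\,\delta(G_j(F))
\qquad\text{for } j\in[n].
\]

At $z=-2$ only the Hamiltonian paths contribute. With
$\eta:=2-\xi-\xi^{-1}=(1-\xi)(1-\xi^{-1})$, this gives
\[
h_F(-2)\,=\,(-1)^{n-1}\,\lambda(\eta^{n-1})\,2^m\,m!\,\PM(F).
\]
We claim that $\lambda(\eta^{n-1})\ne0$. Since $\eta$ is invariant under
$\xi\mapsto\xi^{-1}$, the number $2\lambda(\eta^{n-1})$ is the coefficient of $1$ in
$\eta^n$. This coefficient is the sum of the squares of the coefficients of
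$(1-\xi)^n$. The latter element is nonzero, as one sees by sending $\xi$ to a complex
number $\zeta\ne0,1$ with $\zeta^p=1$. This proves the claim.

By Lagrange interpolation, $h_F(-2)=\sum_{j=1}^n l_j\,h_F(j)$, where
$l_j:=\prod_{i\in[n]-j}\frac{-2-i}{j-i}\ne0$. Therefore
\[
\sum_{j=1}^n l_j\,\sigma(G_j(F_1))\,\delta(G_j(F_1))\ -\
\sum_{j=1}^n l_j\,\sigma(G_j(F_2))\,\delta(G_j(F_2))
\]
is a nonzero constant times $\PM(F_1)-\PM(F_2)$. The coefficients
$l_j\,\sigma(G_j(F_i))$ can be computed in polynomial time. Lemma~\ref{l:lin} now
gives a gain graph $G$ with $\delta(G)=0$ if and only if $\PM(F_1)=\PM(F_2)$. By
Lemma~\ref{l:lift}, the matroid $M_G$ is as required. \qed

\section{Counting bases of bicircular matroids}\label{s:bic}

In this section we prove Lemma~\ref{l:key} for bicircular matroids.

\subsection{Networks}
A \emph{network} is a simple graph $G$ with a rational \emph{weight} $d_v$ at each
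vertex, and a pair of rational numbers $(t_e,w_e)$, the \emph{type}, at each edge.
For a path or cycle $C$, put $t(C):=\prod_{e\in C}t_e$\,. A \emph{packing} is a set
$\pi$ of edges and cycles which are pairwise vertex-disjoint. Define
\[
Z(G)\,:=\,\sum_\pi\,(-1)^{|\pi|}\prod_{\text{edges }e\in\pi}w_e
\prod_{\text{cycles }C\in\pi}t(C)\prod_{v\text{ not covered by }\pi}d_v\,.
\]
This is a variant of the Harary--Sachs expansion of a determinant. Clearly, $Z$ is
multiplicative over components, and adding $c$ to $d_v$ adds $c\,Z(G-v)$ to $Z(G)$.
Sorting the packings by how they cover $v$ gives
\begin{equation}\label{eq:rec}
Z(G)\,=\,d_v\,Z(G-v)\,-\sum_{e=uv}w_e\,Z(G-u-v)\,-\sum_{C\ni v}t(C)\,Z(G-C).
\end{equation}
Here $G-C$ is obtained by removing the vertices of $C$, and all remaining weights and
types are unchanged. For $u\ne v$, we also write
\[
\Pi(G;u,v)\,:=\,\sum_P t(P)\,Z(G-P),
\]
where the sum is over all paths $P$ from $u$ to $v$.

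The next lemma uses the encoding of bases by arrows, as in \cite{GJ21}.

\begin{lemma}\label{l:bases}
Let $\Gamma$ be a graph with a loop at every vertex. Form a network $G$ on the same
vertices as follows. Let $d_v$ be the number of edges of $\Gamma$ at $v$, counting
each loop once. If $u\ne v$ are joined by $n\ge1$ edges, let $uv$ be an edge of type
$\big(n,\binom{n+1}2\big)$. Then the bicircular matroid of $\Gamma$ has $Z(G)$ bases.
\end{lemma}

\begin{proof}
The bases are the spanning subgraphs with exactly one cycle in each component.
Consider all maps $f$ which assign to every vertex $v$ an incident edge, and draw an
arrow from $v$ along $f(v)$. The arrows form some vertex-disjoint directed cycles $C$
of length at least two. Put $\omega(C):=1$ if $C$ is a single edge traversed in both
directions, and $\omega(C):=\frac12$ otherwise.

The map $f$ is injective if and only if it has no cycle of the first kind, and then
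its image is a basis. A basis with $c$ non-loop cycles is the image of exactly $2^c$
maps. Hence the number of bases is $\sum_f\prod_C(1-\omega(C))$.

Expand the products and exchange the order of summation. We obtain a sum over sets of
vertex-disjoint directed cycles. Each cycle contributes a factor $-\omega(C)$, and
each uncovered vertex $v$ contributes the number $d_v$ of choices for $f(v)$. On two
vertices joined by $n$ edges, the values of $\omega$ add up to
$n+\frac12n(n-1)=\binom{n+1}2$. Over a cycle $C$ of $G$ there are $2\,t(C)$ directed
cycles of $\Gamma$, and their values add up to $t(C)$. So the sum is $Z(G)$.
\end{proof}

\subsection{Heavy edges}
Put $\theta:=\frac43$\,. Call an edge \emph{plain}, \emph{heavy} or \emph{thick} if
its type is $(1,1)$, $(\theta,1)$ or $(12,78)$, respectively. Plain and thick edges
come from one and from twelve parallel edges. A heavy edge differs from a plain one
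only in its contribution to paths and cycles. We obtain it by eliminating vertices.

\begin{lemma}\label{l:elim}
Let $G$ be a network.

$(1)$ Suppose a vertex $z$ of weight $1/\alpha$ has only one neighbor $u$, and $uz$ is
plain. Delete $z$ and subtract $\alpha$ from $d_u$\,. The new network $G'$ satisfies
$Z(G')=\alpha\,Z(G)$.

$(2)$ Suppose $u,v$ are not adjacent. Let $z_1,\dots,z_n$ be vertices of weights
$1/\alpha_1,\dots,1/\alpha_n$\,, each joined to $u$ and $v$ by plain edges and to
nothing else. Put $e_1:=\sum_i\alpha_i$ and $e_2:=\sum_{i<j}\alpha_i\alpha_j$\,. Delete
all $z_i$\,, subtract $e_1$ from $d_u$ and $d_v$\,, and add an edge $uv$ of type
$(e_1,\,e_1^2-e_2)$. The new network $G'$ satisfies
$Z(G')=\alpha_1\cdots\alpha_n\,Z(G)$.
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:rec} at $z$. For part (2), let $G_0:=G-\{z_1,\dots,z_n\}$. The
members of a packing which meet the vertices $z_i$ are one of the following: nothing,
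an edge $uz_i$\,, an edge $vz_i$\,, two edges $uz_i$ and $vz_j$\,, a cycle
$uz_ivz_j$\,, or a cycle made of $uz_iv$ and a path in $G_0$. Therefore
$\alpha_1\cdots\alpha_n\,Z(G)$ equals
\[
Z(G_0)-e_1Z(G_0-u)-e_1Z(G_0-v)+(2e_2-e_2)\,Z(G_0-u-v)-e_1\Pi(G_0;u,v).
\]
Expanding $Z(G')$ gives the same expression. There the coefficient of $Z(G_0-u-v)$ is
$e_1^2$ from the two changes of weight, minus $e_1^2-e_2$ from the new edge.
\end{proof}

Call a network \emph{admissible} if every edge is plain, heavy or thick, and every
weight is an integer with $d_v\ge12\deg(v)+2$. Weights of admissible networks are
written in unary. Deleting vertices preserves admissibility.

\begin{lemma}\label{l:real}
Given an admissible network $G$, one can construct in polynomial time a bicircular
matroid $M$, with distinct non-coloop elements $x_v$ for $v\in V(G)$, such that
\[
\iB(M)=\kappa\,Z(G)\qquad\text{and}\qquad\iB(M-x_v)=\kappa\,\big(Z(G)-Z(G-v)\big)
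\]
for some $\kappa>0$ independent of $v$. In particular, $Z(G)>0$.
\end{lemma}

\begin{proof}
Build a graph $\Gamma$ as follows. Keep the plain edges, and replace each thick edge
by twelve parallel edges. Replace each heavy edge $uv$ by eight paths of length two,
with four loops at each middle vertex. For the same heavy edge, attach two pendant
vertices to $u$ and two to $v$, with two loops at each. So far a vertex $v\in V(G)$
meets at most $12\deg(v)$ edges. Add loops at $v$ until it meets $d_v+2h_v$ edges,
where $h_v$ is the number of heavy edges at $v$. This adds at least two loops; let
$x_v$ be one of them. Let $M$ be the bicircular matroid of $\Gamma$.

Apply Lemma~\ref{l:bases} to $\Gamma$, and eliminate the new vertices by
Lemma~\ref{l:elim}. The middle vertices have weight $6$, so $e_1=\frac86=\theta$ and
$e_1^2-e_2=\frac{64-28}{36}=1$. This restores the heavy edge. The pendant vertices
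have weight $3$, so each end of the edge loses $\frac43+\frac23=2$ in weight. We
arrive at $G$. Thus $\iB(M)=\kappa Z(G)$, where $\kappa$ has a factor $6^8\,3^4$ for
each heavy edge. The same argument applies to $\Gamma-x_v$\,, and leads to $G$ with
$d_v$ lowered by one.
\end{proof}

\subsection{Linear combinations of products}
The following lemma takes the place of Lemma~\ref{l:lin}.

\begin{lemma}\label{l:prod}
Let $H_1,\dots,H_N$ be admissible networks, $N\ge1$, and let $v_i$ be a vertex of
$H_i$ of weight at least $12\deg(v_i)+26$. Put
\[
\rho_i\,:=\,\frac{Z(H_i)+16\,Z(H_i-v_i)}{Z(H_i)+9\,Z(H_i-v_i)}
\qquad\text{and}\qquad\rho_I\,:=\,\prod_{i\in I}\rho_i\quad\text{for } I\subseteq[N].
\]
Given these networks, subsets $I_1,\dots,I_n\subseteq[N]$, and rational numbers
$\gamma_1,\dots,\gamma_n$ written in binary, one can construct in polynomial time a
bicircular matroid $M$ with distinct non-coloop elements $x,y$, such that
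\[
\iB(M-x)=\iB(M-y)\quad\Longleftrightarrow\quad\sum_{j=1}^n\gamma_j\,\rho_{I_j}=0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the coefficients.} We may assume that the $\gamma_j$ are integers. An
integer $c\ge0$ can be written as $c=\varepsilon+\theta c'$, where
$\varepsilon\in\{0,1,2,3\}$ and $c'=3\lfloor c/4\rfloor\le\frac34c$. Iterating gives
the usual expansion of $c$ in base $\theta$, with $O(\log(c+2))$ digits. Expanding
every $|\gamma_j|$ in this way, we obtain
\[
\sum_j\gamma_j\,\rho_{I_j}\,=\,\Sigma^+-\Sigma^-,\qquad\text{where}\quad
\Sigma^\pm:=\sum_{(I,\ell)\in\cL^\pm}\theta^\ell\rho_I\,.
\]
Here $\cL^\pm$ are lists, with repetitions allowed, whose lengths and exponents
$\ell\ge0$ are polynomially bounded. Append four copies of $(\varnothing,0)$ to the
shorter list and three copies of $(\varnothing,1)$ to the longer one. Since
$4=3\theta$, this preserves $\Sigma^+-\Sigma^-$, and it reduces the difference in
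length by one. Repeating this, and then appending $(\varnothing,0)$ to both, we may
assume that the lists have the same length $p\ge1$. Let $L$ be $N$ plus the largest
exponent in the lists.

\smallskip
\emph{Step 2: chains.} For each entry $(I,\ell)$, define a network $K=K(I,\ell)$.
Take disjoint copies of $H_1,\dots,H_N$ and a path $s_0s_1\dots s_{N+L}$ whose
vertices have weight $50$. For $i\in[N]$, join $v_i$ to $s_{i-1}$ and $s_i$\,, and
assign types in the resulting triangle as follows:
\[
\begin{array}{c|ccc}
 & s_{i-1}s_i & s_{i-1}v_i & v_is_i\\ \hline
i\in I & \text{plain} & \text{heavy} & \text{thick}\\
i\notin I & \text{heavy} & \text{plain} & \text{thick}
\end{array}
\]
Among the last $L$ edges of the path, make $\ell+|I|$ heavy and the others plain.

The underlying graph, the vertex weights and the numbers $w_e$ do not depend on
$(I,\ell)$. Every cycle $C$ of $K$ either lies in some $H_i$\,, or is one of the $N$
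triangles and has $t(C)=12\,\theta=16$. It follows that the numbers
\[
Z_0:=Z(K)\qquad\text{and}\qquad Z_1:=Z(K-s_0)+Z(K-s_{N+L})
\]
are the same for all $(I,\ell)$.

The sum over paths does depend on $(I,\ell)$. A path from $s_0$ to $s_{N+L}$ visits
every $s_i$\,, and crosses the $i$-th triangle either directly or through $v_i$\,. So
this triangle contributes to $\Pi(K;s_0,s_{N+L})$ the factor
\[
Z(H_i)+16\,Z(H_i-v_i)\quad\text{if } i\in I,\qquad
\theta\,\big(Z(H_i)+9\,Z(H_i-v_i)\big)\quad\text{if } i\notin I.
\]
The last $L$ edges contribute $\theta^{\ell+|I|}$. Therefore
\[
\Pi(K;s_0,s_{N+L})=\theta^\ell\rho_I\,\Pi_0\,,\qquad\text{where}\quad
\Pi_0:=\theta^N\prod_{i=1}^N\big(Z(H_i)+9\,Z(H_i-v_i)\big).
\]

\emph{Step 3: summation.} Let $G^\pm$ be the disjoint union of the $p$ chains
$K(I,\ell)$ for $(I,\ell)\in\cL^\pm$, together with a new vertex $o^\pm$ of weight
$24p+2$. Join $o^\pm$ by plain edges to the two ends of every chain. The vertices
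$s_i$ have degree at most four, and each $v_i$ has gained two neighbors. Hence $G^\pm$
and all the chains are admissible. By Lemma~\ref{l:real}, we have $Z_0>0$ and
$\Pi_0>0$.

A cycle through $o^\pm$ runs through a single chain from one end to the other. Thus
\eqref{eq:rec} gives
\[
Z(G^\pm-o^\pm)=Z_0^{\,p}\qquad\text{and}\qquad
Z(G^\pm)=Z_0^{\,p-1}\big((24p+2)\,Z_0-p\,Z_1-\Pi_0\,\Sigma^\pm\big).
\]
Apply Lemma~\ref{l:real} to the disjoint union of $G^+$ and $G^-$, and put
$x:=x_{o^+}$ and $y:=x_{o^-}$\,. Then
\[
\iB(M-y)-\iB(M-x)\,=\,\kappa\,Z_0^{\,p}\big(Z(G^-)-Z(G^+)\big)
\,=\,\kappa\,Z_0^{\,2p-1}\,\Pi_0\,\big(\Sigma^+-\Sigma^-\big).
\]
The construction has polynomial size and does not require any value of $Z$. This
proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{l:key} for bicircular matroids}
For $i=1,2$, define a network $J_i(z)$ by replacing every edge of $F_i$ with two paths
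of length two, made of plain edges. The two middle vertices get weights $z+1$ and
$z-1$, and the vertices of $F_i$ get weight $z$. Then $f_i(z):=Z(J_i(z))$ is a monic
polynomial, whose degree $n_i$ is the number of vertices of $J_i(z)$.

Put $z=0$ and apply Lemma~\ref{l:elim}(2) at every edge of $F_i$\,, with
$(\alpha_1,\alpha_2)=(1,-1)$. Each application changes the sign of $Z$. We obtain the
graph $F_i$ with all weights zero and all edges of type $(0,1)$. Only perfect matchings
contribute to $Z$ for this network, so
\[
f_i(0)\,=\,(-1)^{|E(F_i)|+m}\,\PM(F_i).
\]

Let $J(z_1,z_2)$ be the disjoint union of $J_1(z_1)$ and $J_2(z_2)$. The numbers
$f_1(0)$ and $f_2(0)$ are the coefficients of $z_1^0z_2^{n_2}$ and $z_1^{n_1}z_2^0$ in
$Z(J(z_1,z_2))=f_1(z_1)f_2(z_2)$. Put $n:=n_1+n_2$ and $D:=12n+24$. By Lagrange
interpolation in two variables, we can compute in polynomial time rational numbers
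$\gamma_{jj'}$ such that
\begin{equation}\label{eq:interp}
\PM(F_1)-\PM(F_2)\,=\,\sum_{0\le j,j'\le n}\gamma_{jj'}\,Z\big(J(D+7j,\,D+7j')\big).
\end{equation}

For each pair $(j,j')$, pass from $J(D,D)$ to $J(D+7j,D+7j')$ in at most $n^2$ steps,
each of which raises the weight of one vertex by $7$. Number all steps, for all pairs,
by $1,\dots,N$. Let $I_{jj'}$ be the set of steps used for the pair $(j,j')$.

Suppose step $i$ leads from $J'$ to $J''$ and changes the vertex $v_i$\,. Let $H_i$ be
$J'$ with the weight of $v_i$ lowered by $9$. All weights in $H_i$ are at least
$D-10=12(n-1)+26$, so the assumptions of Lemma~\ref{l:prod} hold. Raising the weight of
$v_i$ in $H_i$ by $9$ gives $J'$, and raising it by $16$ gives $J''$. Hence
$\rho_i=Z(J'')/Z(J')$, and the products telescope:
\[
\rho_{I_{jj'}}\,=\,\frac{Z\big(J(D+7j,\,D+7j')\big)}{Z\big(J(D,D)\big)}\,.
\]
By \eqref{eq:interp}, the sum $\sum\gamma_{jj'}\,\rho_{I_{jj'}}$ vanishes if and only
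if $\PM(F_1)=\PM(F_2)$. Lemma~\ref{l:prod} completes the proof. \qed

\section{Proof of Theorem~\ref{t:coNP}}\label{s:coNP}

The problem is in $\coNP$ for every presentation with a polynomial time rank function
\cite[Cor.~1.5]{CP-SY}. For hardness, we start from the following $\NP$-complete
problem \cite{GJ79}: does a given loopless digraph on $[n]$, $n\ge2$, have a directed
Hamiltonian path from $1$ to $n$? We combine the linear example in
\cite[$\S$12.2]{CP-SY} with the standard encoding of Hamiltonian paths as paths with a
prescribed group label, see e.g.\ \cite{KKY20}.

\subsection{The construction}
Choose $q$ with $2n\le q\le4n$ to be a prime or a power of two, as desired. Let $g$
generate $\ff_q^*$\,. Let $\eb_0,\eb_1,\dots,\eb_n$ be the standard basis of
$\ff_q^{n+1}$, and put
\begin{gather*}
Y:=\{\eb_1,\dots,\eb_n\}\,\cup\,\{\eb_i-g\,\eb_j\,:\,(i,j)\text{ is an arc}\},\\
\mathbf h:=\eb_1-g^{n-1}\eb_n\,,\qquad W:=\langle\mathbf h,\eb_0\rangle.
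\end{gather*}
Let $R$ consist of a copy of $Y$ and the $q^2$ vectors of $W$. Let $X-R$ consist of
another copy of $Y$ and the $q^2$ vectors of $\eb_n+W$. Repeated vectors are distinct
elements. The resulting matroid $M$ has polynomial size and rank $r=n+1$. Take $a=1$.
The basis $\{\eb_0,\dots,\eb_n\}$, with only $\eb_0$ taken from $R$, shows that
$\aP(1)>0$. We claim that \eqref{eq:SY} is strict if and only if the Hamiltonian path
exists.

\subsection{From a path to strict inequality}
Let $1=i_1,\dots,i_n=n$ be a directed Hamiltonian path. Let $A\subseteq X-R$ consist of
the $r-2$ independent vectors $\eb_{i_j}-g\,\eb_{i_{j+1}}$. Modulo $\langle A\rangle$
we have $\eb_{i_j}\equiv g^{n-j}\eb_n$\,. So $\mathbf h\equiv0$, and $\eb_0,\eb_n$ form
a basis of the quotient. Every element of $X-R$ is congruent either to a multiple of
$\eb_n$ or to a vector $\eb_n+c\,\eb_0$\,. Hence the parallel class of $\eb_0$ in $M/A$
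is contained in $R$, and \eqref{eq:star} fails for every $\mu$. By Theorem~\ref{t:CP},
the inequality is strict.

\subsection{From strict inequality to a path}
Suppose \eqref{eq:SY} is strict. By Theorem~\ref{t:CP}, there is an independent set
$A\subseteq X-R$ of size $n-1$ such that $M/A$ is not $1$-proportional.

If $\langle A\rangle$ contained a vector of $\eb_n+W$, then translation by this vector
would map $W$ bijectively onto $\eb_n+W$. Together with the identity on $Y$, this would
give a bijection $R\to X-R$ which preserves classes modulo $\langle A\rangle$, and
$M/A$ would be $1$-proportional. Hence $\langle A\rangle$ is disjoint from $\eb_n+W$.

It follows that $A\subseteq Y$. So $\langle A\rangle$ is a hyperplane in
$\langle\eb_1,\dots,\eb_n\rangle$, the kernel of a linear functional $\chi$ on this
space. We have $\chi(\eb_n)+c\,\chi(\mathbf h)\ne0$ for all $c\in\ff_q$\,. Therefore
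$\chi(\mathbf h)=0$, and we can normalize so that $\chi(\eb_n)=1$ and
$\chi(\eb_1)=g^{n-1}$.

Let $U\subseteq[n]$ be the component of $n$ in the undirected graph formed by the arcs
in $A$. Consider the functional which agrees with $\chi$ on $\eb_i$ for $i\in U$, and
is zero on the other $\eb_i$\,. It vanishes on $A$ and equals $1$ on $\eb_n$\,, so it
is $\chi$. Since $\chi(\eb_1)\ne0$, we get $1\in U$.

Take a path from $1$ to $n$ in this graph, with $p$ forward arcs and $p'$ backward
arcs. Every arc $(i,j)$ in $A$ satisfies $\chi(\eb_i)=g\,\chi(\eb_j)$, and so
$g^{p-p'}=g^{n-1}$. Since $p+p'\le n-1$ and $g$ has order $q-1>2(n-1)$, this forces
$p=n-1$ and $p'=0$. Thus the path is directed and Hamiltonian. \qed

\section{Proof of Theorem~\ref{t:gam}}\label{s:gam}

\subsection{Gammoids of rank three}
Ingleton and Piff proved that every gammoid of rank three is a strict gammoid
\cite{IP73}. Mason proved that in a strict gammoid, the function defined recursively by
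$\alpha(A):=|A|-\rk(A)-\sum_F\alpha(F)$, with the sum over all flats $F\subsetneq A$,
is nonnegative \cite{Mas72}. In a simple matroid, $\alpha$ vanishes on points, and
equals $|\ell|-2$ on a line $\ell$. Hence every simple gammoid of rank three with $n$
points satisfies
\begin{equation}\label{eq:Mason}
\sum_{\text{lines }\ell}\big(|\ell|-2\big)\,\le\,n-3.
\end{equation}

\begin{lemma}\label{l:up}
Let $M$ be a gammoid of rank at least three, and suppose $R$ contains a non-loop. If
$M/x$ is $\mu$-proportional for every non-loop $x\in R$, then $M$ is
$\mu$-proportional.
\end{lemma}

\begin{proof}
Regard the parallel classes of $M$ as the points of its simplification. Give a point
$p$ the weight $|p\cap R|-\mu\,|p\smallsetminus R|$, and call $p$ \emph{marked} if it
meets $R$. Unmarked points have negative weight. The assumption says that for every
marked point $p$ and every line $\ell$ through $p$, the points of $\ell-p$ have total
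weight zero. Applying this to the line through two marked points, we see that all
marked points have the same weight $c$. If all points are marked, then any line gives
$c=0$, and we are done.

Otherwise, take a line through a marked point $p$ and an unmarked point. It must
contain a point $p'\ne p$ of positive weight. So $p'$ is marked and $c>0$. Now no point
has weight zero, and hence every line through a marked point has at least three points.

Restrict to a flat of rank three containing $p$ and $p'$, with $n$ points. Suppose that
in this flat $p$ lies on $m$ lines and $p'$ lies on $m'$ lines, where $m\le m'$ without
loss of generality. The lines through $p$ contribute exactly $n-1-m$ to the sum in
\eqref{eq:Mason}. The other lines through $p'$ contribute at least $m'-1$. The total is
at least $n-2$, a contradiction.
\end{proof}

\subsection{Putting everything together}
Parallel classes of a contraction are unions of parallel classes of $M$. So a
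$\mu$-proportional matroid satisfies \eqref{eq:star}, and equality follows from
Theorem~\ref{t:CP}.

Conversely, we prove by induction on $r$ that a gammoid with $1\le a\le r-1$,
$\aP(a)>0$ and \eqref{eq:star} is $\mu$-proportional. For $r=2$, take $A=\varnothing$.
Let $r\ge3$. The statement is unchanged when $(R,a,\mu)$ is replaced by
$(X-R,\,r-a,\,1/\mu)$, so we may assume that $a\ge2$. By Theorem~\ref{t:CP}, equality
holds in \eqref{eq:SY}, and thus $\aP(a-1)>0$. Therefore $\rk(R)\ge a$ and
$\rk(X-R)\ge r-a+1$.

Let $x\in R$ be a non-loop. In the gammoid $M/x$, the set $R-x$ has rank at least
$a-1$, and $X-R$ has rank at least $r-a$. By Theorem~\ref{t:CP}, we have $\aP(a-1)>0$
for $M/x$. Condition \eqref{eq:star} for $M/x$ and $a-1$ is a part of the same
condition for $M$ and $a$. By induction, $M/x$ is $\mu$-proportional.
Lemma~\ref{l:up} now shows that $M$ is $\mu$-proportional.

Finally, \eqref{eq:SY} is always an equality when $\aP(a)=0$, and by
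Theorem~\ref{t:CP} this case is recognized from the ranks of $R$ and $X-R$. In the
remaining case it suffices to list the parallel classes of $M$. Both tests take
polynomial time. \qed

\section{Final remarks and open problems}\label{s:finrem}

\subsection{One matrix for all fields}
The construction in Section~\ref{s:lift} does not depend on $\ff$. It produces a single
integer matrix, for which \eqref{eq:SY} is an equality over every field if
$\PM(F_1)=\PM(F_2)$, and over no field otherwise.

\subsection{Binary matroids with $k=0$}
The complexity of $\ESY_0$ over a fixed field remains open, and with it the binary half
of \cite[Conj.~14.5]{CP-SY}. The proof of Theorem~\ref{t:coNP} does not apply, since it
needs a field element whose order grows with the input. The approach suggested in
\cite[$\S$14.4]{CP-SY} is to prove that it is $\NP$-hard to decide whether two elements
lie in a common circuit. This cannot succeed unless $\poly=\NP$: two elements lie in a
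common circuit exactly when they are in the same connected component, and the
components can be found from the fundamental circuits of one basis \cite[Ch.~4]{Ox}.

\end{document}
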